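\documentclass{amsart}
\usepackage{a4wide,amssymb,amsmath}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\wt}{\widetilde}
\newcommand{\Fin}{\mathrm{Fin}_*}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\colim}{colim}

\numberwithin{equation}{subsection}
\newtheorem{theor}{Theorem}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{exmp}[equation]{Example}
\newtheorem*{defix}{Definition}
\newtheorem*{quest}{Question}

\begin{document}

\title[The tensor triangulated category of $KU$-modules]{The derived category of complex periodic $K$-theory as a tensor triangulated category}
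\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $\D(KU)$ and $\D(\pi_*KU)$ are equivalent as monoidal triangulated categories, with no prime inverted, and that their symmetries differ by an explicit Bockstein term. This gives an algebraic model for the tensor triangulated category $\D(KU)$. We also show that the homotopy $k$-categories of modules over $KU_{(p)}$ and over $\pi_*KU_{(p)}$ are symmetric monoidally equivalent if and only if $k\le p-2$.
\end{abstract}

\subjclass[2020]{55P42, 55P43, 18G80}
\keywords{$K$-theory, module spectrum, Moore spectrum, tensor triangulated category}

\maketitle

\section{Introduction}

The homotopy ring $\pi_*KU=\Z[u^{\pm1}]$, $|u|=2$, of complex periodic $K$-theory is even and has graded global dimension one. By work of Bousfield \cite{Bo}, Wolbert \cite{Wo} and Greenlees \cite{Gr}, this leads to an equivalence between the derived category $\D(KU)$ of $KU$-module spectra and the derived category $\D(\pi_*KU)$ of differential graded modules. The underlying homotopy theories are not equivalent, so every further piece of structure has to be compared separately. Using ideas of Franke \cite{Fr}, Patchkoria \cite[Theorem 1]{Pat} constructed a triangulated equivalence between $\D(KU_{(p)})$ and $\D(\pi_*KU_{(p)})$ for each odd prime $p$. This paper treats the triangles and the smash product together, at all primes.

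\begin{defix}
A \emph{monoidal triangulated equivalence} between tensor triangulated categories is a triangulated equivalence $F$ with an isomorphism $\mathbf 1\cong F\mathbf 1$ and a natural isomorphism
$$J\colon FM\otimes FM'\to F(M\otimes M')$$
which is compatible with the associativity and unit constraints, and with suspension in each variable. It is a \emph{tensor triangulated equivalence} if $J$ is also compatible with the symmetries.
\end{defix}

Nikandros and Roitzheim \cite{NR}, extending work of Ganter \cite{Ga}, showed that Franke's functor for $KU$ preserves products up to a natural isomorphism. Their theorem does not assert that this isomorphism is coherent. Barkan \cite{Ba23} strengthened Patchkoria's theorem to a tensor triangulated equivalence at each odd prime. He also showed that no such equivalence exists at $p=2$, the reason being that $KU/2$ has no commutative product. This leaves the following open.

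\begin{quest}
Are $\D(KU)$ and $\D(\pi_*KU)$ equivalent as monoidal triangulated categories? Can the tensor triangulated category $\D(KU)$ be described algebraically?
\end{quest}

We answer both questions affirmatively. Put $A=\pi_*KU$. Every object of $\D(A)$ is the direct sum of a coproduct of shifts of $A/2$ and an object whose homology has no direct summand $\Z/2$. Define $\theta_M\colon M\to\Sigma M$ to be the Bockstein on the first part and zero on the second. The splitting is not natural, but $\theta$ is (Corollary \ref{theta}). Let $\tau$ be the usual symmetry of the derived tensor product.

\begin{theor}\label{one}
There is a monoidal triangulated equivalence $F\colon\D(\pi_*KU)\to\D(KU)$. It is a tensor triangulated equivalence when the source is given the symmetry
$$\tau\circ(1+u\,\theta_M\otimes\theta_{M'})\colon M\otimes M'\to M'\otimes M .$$
\end{theor}

No finiteness condition is imposed on the modules. Theorem \ref{one} is a special case of Theorem \ref{general}, which applies to every $E_\infty$-ring whose homotopy ring is a Laurent polynomial ring, on a generator of positive even degree, over a subring of $\mathbb Q$. At odd primes that theorem recovers the equivalences of Patchkoria and Barkan just mentioned.

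Our second result determines how much higher coherence such equivalences can have. The homotopy $k$-category $\Ho_k$ of an $\infty$-category is obtained by $(k-1)$-truncating the mapping spaces. For a subring $\Lambda\subseteq\mathbb Q$, let $KU_\Lambda$ be the corresponding localization of $KU$.

\begin{theor}\label{two}
Let $k\ge1$, and consider $\Ho_k\Mod(KU_\Lambda)$ and $\Ho_k\Mod(\pi_*KU_\Lambda)$. The following are equivalent:
\begin{itemize}
\item[(i)] they are equivalent as symmetric monoidal $k$-categories;
\item[(ii)] they are equivalent as braided (that is, $E_2$-) monoidal $k$-categories;
\item[(iii)] $(k+1)!$ is invertible in $\Lambda$.
\end{itemize}
In particular, for $KU_{(p)}$ this happens exactly when $k\le p-2$. If $2$ is not invertible in $\Lambda$, then they are equivalent as monoidal $k$-categories if and only if $k=1$.
\end{theor}

Equivalences of homotopy $k$-categories without products were constructed in great generality by Patchkoria and Pstr\k{a}gowski \cite{PP}. With products, and apart from the case $k=1$ recalled above, Barkan \cite{Ba23} obtains the range $k\le p-4$ for $p$-complete $KU$ and $k\le p-3$ for the Adams summand. Theorem \ref{two} gives the optimal range. Its last sentence shows that Theorem \ref{one} does not lift to homotopy $2$-categories. We do not determine the optimal range for monoidal equivalences without braiding at odd primes, and we do not compare $F$ with Franke's functor.

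Theorem \ref{one} also applies to $C^*$-algebras. The bootstrap class in $KK$-theory is the image of a fully faithful symmetric monoidal functor defined on $KU$-modules (see, for example, \cite[Section 7]{BD}). So the theorem describes its exact triangles, its exterior Kasparov product and its flip in terms of $2$-periodic complexes.

\subsection*{Methods of the proofs}
We lift complexes to wedges of Moore spectra and smash with $KU$. Away from $2$, lifting by Moore spectra goes back to Neeman \cite{Ne}. At $2$, the lift of a product map is ambiguous because of the Hopf map $\eta$, and need not exist. For objects without a summand $\Z/2$ we remove the ambiguity by means of a \emph{frame}, which is a basis for homology with coefficients in a truncated mod $4$ Moore spectrum. The remaining objects form a tensor ideal, and maps into or out of them are detected by mod $2$ homotopy. This is a height one instance of the Milnor modules of Hopkins and Lurie \cite{HL}. On mod $2$ homotopy the twisted symmetry is classical \cite{AT,St}, and it is what Barkan uses as an obstruction. The two constructions fit together because of a computation with the mod $4$ Moore spectrum (Lemma \ref{four}).

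The positive part of Theorem \ref{two} follows Barkan's strategy of comparing operads through truncated Whitehead towers. It needs a sharpening of his arity approximation theorem \cite{Ba22}. A strengthening of that theorem is anticipated in \cite{Ba23}, and we prove what we need in Lemma \ref{arity}. The negative part is a truncated form of the computation behind the Mahowald--Hopkins theorem on $E_2$-rings of characteristic $p$.

\section{Preliminaries}

\subsection{Conventions}
Fix a subring $\Lambda\subseteq\mathbb Q$ and an even number $N\ge2$. Put $A=\Lambda[u^{\pm1}]$ with $|u|=N$, and let $R$ be an $E_\infty$-ring with $\pi_*R=A$. We write $\Mod(R)$ for its $\infty$-category of modules \cite{Lu} and $\D(R)$ for the homotopy category, with product $\otimes$ and symmetry $\tau$. The commutative differential graded ring $A$, with zero differential, is also an $E_\infty$-ring. Thus everything said about $R$ applies to $A$.

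Every graded $A$-module has a free resolution of length one. Hence every $R$-module $M$ is the cofibre of a map of free modules which is injective on $\pi_*$, and every $A$-linear map $\pi_*M\to\pi_*M'$ is induced by a morphism $M\to M'$. In particular, $\pi_*M$ determines $M$ up to isomorphism.

All spectra and cells are $\Lambda$-local. We denote the sphere by $S$ and put $H=H\Lambda$ and $P=\tau_{\le1}S$. We write $\dim X\le d$ if $X$ is a bounded below cell spectrum with cells of dimension at most $d$.

A \emph{filtered spectrum} $U$ is a sequence $\cdots\to U^{n+1}\to U^n\to\cdots$. Filtered spectra are symmetric monoidal under Day convolution. The shift $U(m)$ is given by $U(m)^n=U^{n-m}$. For a spectrum $X$, we let $X(m)$ be $X$ in filtrations $\le m$ and zero above, so that $[X(m),U]=[X,U^m]$.

\begin{lem}\label{conn}
Let $Y$ be an $n$-connective spectrum.

{\rm(i)} If $\dim X\le n+1$, then $[X,Y]\to[X,H\wedge Y]$ is surjective, and its kernel maps to zero in $[X,R\wedge Y]$.

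{\rm(ii)} If $\dim X\le n+2$, then $[X,Y]\to[X,P\wedge Y]$ is surjective. If $\dim X\le n+3$, then its kernel maps to zero in $[X,R\wedge Y]$.
\end{lem}

\begin{proof}
The cofibres of $Y\to H\wedge Y$ and $Y\to P\wedge Y$ are $(n+2)$-connective and $(n+3)$-connective, respectively. This gives surjectivity. A map in one of the kernels factors through $\tau_{\ge1}S\wedge Y$, respectively $\tau_{\ge2}S\wedge Y$. The map $\tau_{\ge1}S\to R$ lifts to $\tau_{\ge1}R=\tau_{\ge2}R$. Since $\pi_2S$ is torsion and $\pi_2R$ is torsion free, the map $\tau_{\ge2}S\to R$ lifts to $\tau_{\ge3}R=\tau_{\ge4}R$. So the image in $[X,R\wedge Y]$ factors through a spectrum which is $(n+2)$-connective, respectively $(n+4)$-connective, and is therefore zero.
\end{proof}

\subsection{Moore spectra}
A \emph{Moore spectrum of degree $n$} is an $n$-connective spectrum $X$ with homology concentrated in degree $n$. It has dimension at most $n+1$, and every homomorphism $H_nX=\pi_nX\to\pi_nY$ is induced by a map $X\to Y$.

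Let $\iota\colon S\to S/q$ and $\partial\colon S/q\to S^1$ be the inclusion of the bottom cell and the projection to the top cell. There is a cofibre sequence
\begin{equation}\label{moore}
S/2\xrightarrow{\ i\ }S/4\xrightarrow{\ r\ }S/2\xrightarrow{\ \iota\partial\ }\Sigma S/2
\end{equation}
with $i\iota=2\iota$, $\partial i=\partial$, $r\iota=\iota$ and $\partial r=2\partial$. If $1/2\notin\Lambda$, we use three classical facts \cite{AT,Ok}: twice the identity of $S/2$ is $\iota\eta\partial$; the group $\pi_1(S/4)$ has order two and is generated by $\iota\eta$; and $S/4$ has a product with two-sided unit $\iota$. If $1/2\in\Lambda$, then $S/2=S/4=0$ and $P=H$, and all statements below about mod $2$ or mod $4$ theories hold trivially.

\subsection{Mod $2$ homotopy}
Put $K=R\wedge S/2$ and $K_*M=\pi_*(S/2\wedge M)$ for $M\in\D(R)$. The map $\iota\partial$ induces the Bockstein $\beta\colon K_nM\to K_{n-1}M$. It makes $K_*M$ a differential module over the graded field $A/2$.

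By \cite[Section 3]{St}, there is a product $\mu\colon K\otimes K\to K$ with two-sided unit. Every such product is associative, has $\beta$ as a derivation, and satisfies $\mu\tau=\mu+c\,\mu(\beta\otimes\beta)$ for an element
$$c=c(R)\in\pi_2(R)/2$$
which does not depend on $\mu$. Fix $\mu$. We obtain an associative and unital K\"unneth isomorphism $\times\colon K_*M\otimes_{A/2}K_*M'\to K_*(M\otimes M')$ of differential modules, and
\begin{equation}\label{twist}
\tau_*(x\times y)=y\times x+c\,\beta y\times\beta x .
\end{equation}
Clearly $c(A)=0$.

We call $M$ \emph{$\beta$-trivial} if $\beta=0$ on $K_*M$. This says that every element of order two in $\pi_*M$ is divisible by two, that is, $\pi_*M$ has no direct summand $\Z/2$. The $\beta$-trivial objects form a monoidal subcategory. We call $M$ \emph{elementary} if $2\pi_*M=0$, or equivalently if $M$ is a coproduct of shifts of $K$. If $M$ is elementary, then so is $M\otimes M'$ for every $M'$.

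\begin{lem}\label{elem}
{\rm(i)} If $M$ is elementary, then $K_*$ is a bijection from $[M,M']$ to the set of maps of differential modules $K_*M\to K_*M'$.

{\rm(ii)} If $M'$ is elementary, then $K_*$ is injective on $[M,M']$.

{\rm(iii)} Every object is the direct sum of an elementary and a $\beta$-trivial object.
\end{lem}

\begin{proof}
(i) The functor $K_0$ is represented by $\Sigma^{-1}K$, and $K_*(\Sigma^{-1}K)$ is the free differential module on the universal class. Now take shifts and coproducts.

(ii) Suppose $K_*f=0$. The $K$-module object $K\otimes M$ is free, since $A/2$ is a graded field. Hence $K\otimes f=0$. The map $M'\to K\otimes M'$ is split injective, so $f=0$.

(iii) Choose homogeneous $x_j\in K_*M$ such that the $\beta x_j$ form a basis of the image of $\beta$. They define a map $M^e\to M$ from an elementary object which is injective on $K_*$. Its cofibre $M^t$ is $\beta$-trivial. The connecting map $M^t\to\Sigma M^e$ is zero on $K_*$, so it is zero by (ii).
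\end{proof}

By (iii), a natural transformation between functors which are additive in each variable can be defined, and identities between such transformations can be checked, on the full subcategory of objects that are either elementary or $\beta$-trivial. We will use this repeatedly.

\begin{coro}\label{theta}
There is a unique natural transformation $\theta_M\colon M\to\Sigma M$ which vanishes on $\beta$-trivial objects and induces $\beta$ on $K_*$. It satisfies $2\theta=0$.
\end{coro}

\begin{proof}
Lemma \ref{elem}(i) defines $\theta$ on elementary objects. Naturality for a map between $\beta$-trivial objects is clear. If the source or target of a map is elementary, naturality can be checked after applying $K_*$, where it is the naturality of $\beta$. Finally, $2=0$ on elementary objects.
\end{proof}

\begin{lem}\label{four}
Let $m$ be any product on the spectrum $S/4$ with two-sided unit $\iota$, and let $\rho$ be the composite $S/4\xrightarrow{r}S/2\to K$. Then $\rho m=\mu(\rho\wedge\rho)$.
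\end{lem}

\begin{proof}
For $q=2,4$, the $K$-cohomology of $S/q$ is free on a class extending the unit and on $\partial$. The difference $\rho m-\mu(\rho\wedge\rho)$ vanishes on $S\wedge S/4$ and on $S/4\wedge S$. By the K\"unneth formula it equals $\epsilon\,\partial\times\partial$ for some $\epsilon\in\pi_2K$. Put $g=m(i\wedge i)$. Since $ri=0$ and $\partial i=\partial$, we have $\rho g=\epsilon\,\partial\times\partial$ on $S/2\wedge S/2$. It therefore suffices to show $\rho g=0$.

We have
$$g(\iota\wedge1)=2i=i\iota\eta\partial=2\iota\eta\partial=0,$$
and likewise $g(1\wedge\iota)=0$. The first equation gives $g=g'(\partial\wedge1)$ with $g'\colon S^1\wedge S/2\to S/4$. The second says that $g'(1\wedge\iota)$ lies in the kernel of $\partial^*\colon\pi_1(S/4)\to[S/2,S/4]$. This kernel is $2\pi_1(S/4)=0$. Hence $g=\gamma(\partial\wedge\partial)$ for some $\gamma\in\pi_2(S/4)$. Now $\partial r\gamma=2\partial\gamma=0$ in $\pi_2S^1$, so $r\gamma$ comes from $\pi_2S$. That group maps to zero in $\pi_2R$, and thus $\rho\gamma=0$.
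\end{proof}

\section{Triangulated structures}

In this section we construct the functor $F$ and prove that it is a triangulated equivalence. The construction is arranged so that it also controls products.

\subsection{The functor $F$}

\begin{defi}
A \emph{weighted spectrum} is a spectrum with a decomposition $X=\bigvee_{n\in\Z}X_n$ in which $X_n$ is $n$-connective. It has \emph{width} $\le w$ if $\dim X_n\le n+w$ for all $n$. It is \emph{pure} if each $X_n$ is a Moore spectrum of degree $n$.
\end{defi}

We regard $X$ as the filtered spectrum $\bigvee_nX_n(n)$, whose $n$-th term is $X_{\ge n}=\bigvee_{m\ge n}X_m$. Weights and widths add under smash products, and pure spectra have width $\le1$. Spheres and Moore spectra carry their pure weights unless we say otherwise.

Let $B$ be obtained from the free filtered $E_1$-ring on $S^N(N)$ by inverting the generator $t$. It is the pure spectrum $\bigvee_{j\in\Z}S^{jN}$, and it is homotopy commutative because $N$ is even. Write $\wt X=B\wedge X$, which is pure if $X$ is. Let $\G$ be the category whose objects are weighted spectra and whose morphisms $X\to Y$ are the homotopy classes of maps $\wt X\to\wt Y$ of filtered $B$-modules. Thus
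$$\G(X,Y)=\prod_n\,[X_n,\wt Y_{\ge n}].$$
As the Kleisli category of a commutative monoid, $\G$ is symmetric monoidal under $\wedge$. Its suspension functor is $S^1\wedge-$, which raises weights by one.

Sending $t$ to $u$ defines $E_1$-maps from the underlying ring of $B$ to $A$ and to $R$. Taking the colimit of a filtered $B$-module and extending scalars gives exact functors $a$ and $b$ with values in $\D(A)$ and $\D(R)$. They restrict to symmetric monoidal functors
$$a\colon\G\to\D(A),\quad aX=A\wedge X,\qquad\qquad b\colon\G\to\D(R),\quad bX=R\wedge X,$$
which commute with suspension and coproducts.

Let $Y$ be pure. Then $A\wedge Y\simeq H\wedge\wt Y$, and $H\wedge\wt Y_{\ge n}$ is the $n$-connective cover of this spectrum. For every weighted $X$ we obtain
\begin{equation}\label{homs}
[aX,aY]=\prod_n\,[X_n,H\wedge\wt Y_{\ge n}].
\end{equation}
Moreover, $bf$ depends only on the image of $f\in\G(X,Y)$ in $\prod_n[X_n,R\wedge\wt Y_{\ge n}]$.

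By Lemma \ref{conn}(i), the restriction of $a$ to pure objects is full, and $af=ag$ implies $bf=bg$ there. This restriction is essentially surjective, since $\pi_*aX=A\otimes H_*X$. Hence there is a functor
$$F\colon\D(A)\to\D(R)$$
with a natural isomorphism $FaX\cong bX$ for pure $X$. We treat this isomorphism as an identification. The functor $F$ is additive, preserves coproducts and inherits a suspension isomorphism from $a$ and $b$.

\subsection{Exactness}

\begin{prop}\label{exact}
The functor $F$ is a triangulated equivalence.
\end{prop}

\begin{proof}
Up to isomorphism, a morphism of $\D(A)$ has the form $af$, where $f\in\G(X,Y)$ and $X$, $Y$ are pure and concentrated in weights $0,\dots,N-1$. We will modify $f$ without changing $af$, and extend it to a sequence $X\to Y\to Z\to S^1\wedge X$ of pure objects in $\G$ which both $a$ and $b$ send to a distinguished triangle. Since a distinguished triangle is determined up to isomorphism by its first map, this proves that $F$ is exact.

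For $0\le n<N$, choose a map $L_n\to X_n$ of Moore spectra realizing the inclusion of the kernel of $H_nX_n\to H_n\wt Y_n$. Its cofibre $X_n/L_n$ is again a Moore spectrum of degree $n$. We can therefore replace the component $X_n\to\wt Y_n$ of $f$ by a map which factors through $X_n/L_n$ and has the same effect on homology. This does not change $af$, because $[X_n,H\wedge\wt Y_n]=\Hom(H_nX_n,H_n\wt Y_n)$.

Now the restriction of $f$ to $L_n$ factors through $\wt Y_{\ge n+1}$. In other words, with $L=\bigvee L_n$, the composite $\wt L\to\wt X\to\wt Y$ extends over the canonical map $\wt L\to\wt L(1)$. So $f$ extends over the homotopy pushout of filtered $B$-modules
$$U=\wt X\cup_{\wt L}\wt L(1),\qquad U^n\simeq\wt X_{\ge n}\vee\wt L_{n-1}.$$
The canonical map $\wt X\to\wt X(1)$ factors as $\wt X\to U\to\wt X(1)$, and both factors are equivalences on colimits.

Let $C$ be the cofibre of $U\to\wt Y$. Then $C^n$ is $n$-connective. The group $H_mU^n$ is $H_m\wt X$ for $m\ge n$, and for $m=n-1$ it is the kernel of $H_{n-1}\wt X\to H_{n-1}\wt Y$. Comparing long exact sequences shows that
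$$H_mC^n\to H_m(\colim C)\quad\text{is an isomorphism for }m\ge n.$$
For $0\le n<N$, choose a Moore spectrum $Z_n$ of degree $n$ and a map $Z_n\to C^n$ which is an isomorphism on $H_n$. These define a map of filtered $B$-modules $\wt Z\to C$. By the displayed statement and $t$-periodicity, each map $\wt Z_{\ge n}\to C^n$ is a homology isomorphism of $n$-connective spectra. Thus $\wt Z\simeq C$.

The maps $\wt Y\to C$ and $C\to\Sigma U\to\Sigma\wt X(1)$ are now morphisms $Y\to Z$ and $Z\to S^1\wedge X$ of $\G$. On colimits they form, together with $f$, a cofibre sequence of $B$-modules. This is the required sequence.

Finally, $F$ preserves coproducts, sends the compact generator $A$ to the compact generator $R$, and induces an isomorphism of their graded endomorphism rings. An exact functor with these properties is an equivalence.
\end{proof}

\section{Monoidal structures}

We first make $F$ symmetric monoidal on $\beta$-trivial objects. We then check that this structure respects the K\"unneth isomorphism, which allows us to extend it to all objects.

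\subsection{Frames}
Put $E=\tau_{\le1}(S/4)$. A product on $S/4$ with two-sided unit induces one on $E$, since $[E^{\wedge s},E]=[(S/4)^{\wedge s},E]$. A map $(S/4)^{\wedge s}\to E$ is determined by its restriction to the $1$-skeleton. Because $4\pi_1E=0$, it is then determined by its restrictions to the $s$ copies of $S/4$. Hence the product on $E$ is homotopy associative and commutative. If $1/2\notin\Lambda$, then
$$E_*=\Z/4[\eta]/(2\eta,\eta^2).$$

\begin{defi}
A \emph{frame} of a spectrum $X$ is a graded subgroup $V_X\subseteq E_*X$ which is generated by a homogeneous basis of $E_*X$ as a free $E_*$-module. A map $f\colon X\to Y$ of framed spectra is \emph{framed} if $f_*V_X\subseteq V_Y$.
\end{defi}

If $X$ is framed, then $E\wedge X$ is free as an $E$-module in the homotopy category. For every such $E$-module $T$, free or not, we get
\begin{equation}\label{uct}
[X,T]=\Hom_{E_*}(E_*X,\pi_*T),\qquad T_*X=\pi_*T\otimes_{E_*}E_*X .
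\end{equation}
In particular $V_X\cong H_*(X;\Z/4)$, and the Bockstein of $H_*(X;\F_2)$ vanishes. It also follows that $V_X\otimes V_Y$ is a frame of $X\wedge Y$. Spheres have their evident frames. As $E$ is associative and commutative, framed spectra and framed maps form a symmetric monoidal category.

\begin{lem}\label{frames}
A Moore spectrum $X$ whose mod $2$ Bockstein vanishes admits a frame.
\end{lem}

\begin{proof}
The homology of $X$ with any coefficients lies in two consecutive degrees. So the cofibre sequence $\Sigma H\F_2\to E\to H\Z/4$ gives a short exact sequence
$$0\to H_{*-1}(X;\F_2)\to E_*X\to H_*(X;\Z/4)\to0.$$
By assumption, $H_*(X;\Z/4)$ is an extension of two copies of $H_*(X;\F_2)$. Thus $E_*X$ has a filtration with three quotients, each a copy of $H_*(X;\F_2)$. Lift a basis of $H_*(X;\F_2)$ to elements $v_j\in E_*X$. The maps $2\colon H\Z/4\to H\Z/4$ and $\eta\colon\Sigma E\to E$ are reduction mod $2$ followed by $H\F_2\to H\Z/4$ and $\Sigma H\F_2\to E$, respectively. Hence the $v_j$, the $2v_j$ and the $\eta v_j$ give bases of the three quotients. So the $v_j$ form an $E_*$-basis.
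\end{proof}

The unit of $E$ factors through $P$. Hence a map $X\to P\wedge Y$ induces a map $E_*X\to E_*Y$, and we can ask whether it is framed.

\begin{lem}\label{key}
Let $X$ and $Y$ be framed spectra. Every map $X\to H\wedge Y$ has a unique framed lift in $[X,P\wedge Y]$.
\end{lem}

\begin{proof}
The map $P\to E$ is an isomorphism on $\pi_1$, so $P$ is the homotopy pullback of $H\to H\Z/4\leftarrow E$. By \eqref{uct}, the map of graded groups $[X,E\wedge Y]_*\to[X,H\Z/4\wedge Y]_*$ is
$$\Hom(V_X,E_*Y)_*\to\Hom(V_X,H_*(Y;\Z/4))_* .$$
It sends the subgroup $\Hom(V_X,V_Y)_*$ isomorphically onto the target. In particular it is surjective, and the Mayer--Vietoris sequence gives
$$[X,P\wedge Y]=[X,H\wedge Y]\times_{[X,H\Z/4\wedge Y]}[X,E\wedge Y].$$
The framed maps are those whose second component lies in $\Hom(V_X,V_Y)$.
\end{proof}

A \emph{framed object} of $\G$ is a weighted spectrum with a frame of each $X_n$. The ring $B$ is framed by the powers of $t$. We call $f\in\G(X,Y)$ framed if $X\to\wt Y$ is framed. These morphisms are closed under composition and smash product.

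\begin{coro}\label{lift}
Let $X$ and $Y$ be framed objects of $\G$, with $Y$ pure.

{\rm(i)} If $X$ has width $\le2$, then every morphism $aX\to aY$ is $af$ for a framed $f$.

{\rm(ii)} If $X$ has width $\le3$ and $f,g\colon X\to Y$ are framed, then $af=ag$ implies $bf=bg$.
\end{coro}

\begin{proof}
Use \eqref{homs}, and apply Lemmas \ref{key} and \ref{conn}(ii) to $X_n$ and $\wt Y_{\ge n}$.
\end{proof}

\subsection{Products of $\beta$-trivial objects}

\begin{lem}\label{phi}
For framed objects $X$ of width $\le2$ there are isomorphisms $\phi_X\colon bX\to FaX$ which are natural for framed morphisms and are the given identifications when $X$ is pure.
\end{lem}

\begin{proof}
There is an equivalence of $H$-modules $H\wedge X_n\simeq H\wedge Z^{(n)}$, where $Z^{(n)}$ is a wedge of Moore spectra of degrees $n$, $n+1$ and $n+2$. These admit frames by Lemma \ref{frames}. By Lemmas \ref{key} and \ref{conn}(ii), the equivalence is induced by a framed map $X_n\to Z^{(n)}$, which is then itself an equivalence. The wedge of these maps is a framed morphism $j\colon X\to Z$ with $Z$ pure and with $aj$ and $bj$ invertible. Put $\phi_X=F(aj)^{-1}\circ bj$.

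Let $f\colon X\to Y$ be framed with $Y$ pure. By Corollary \ref{lift}, there is a framed $g\colon Z\to Y$ with $af=a(gj)$, and then $bf=b(gj)$. Therefore
\begin{equation}\label{char}
F(af)\circ\phi_X=bf .
\end{equation}
So $\phi_X$ is independent of $j$, and it is the identification when $X$ is pure. For a framed $h\colon X\to X'$, choose $j'\colon X'\to Z'$ as above. Applying \eqref{char} to $j'h$ and cancelling $F(aj')$ gives $F(ah)\phi_X=\phi_{X'}\,bh$.
\end{proof}

Every $\beta$-trivial object of $\D(A)$ is isomorphic to $aX$ for a framed pure $X$, by Lemma \ref{frames}. For two such objects put
$$J=\phi_{X\wedge Y}\colon FaX\otimes FaY=b(X\wedge Y)\to F(aX\otimes aY).$$

\begin{prop}\label{trivial}
These maps make the restriction of $F$ to $\beta$-trivial objects a strong symmetric monoidal functor. The isomorphism $J\colon F(\Sigma A)\otimes FM\to F(\Sigma A\otimes M)$ is the suspension isomorphism.
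\end{prop}

\begin{proof}
By Corollary \ref{lift}(i), all morphisms between the objects $aX$ lift to framed morphisms. So $J$ is natural, and it is well defined on all $\beta$-trivial objects. Naturality of $\phi$ gives compatibility with the symmetry. The claims about the unit and the suspension hold because $S\wedge X$ and $S^1\wedge X$ are pure.

For associativity, let $X,Y,Z$ be framed and pure. Choose framed morphisms
$$j\colon X\wedge Y\to T,\qquad j'\colon Y\wedge Z\to T',\qquad l\colon T\wedge Z\to T''$$
with pure targets, all inverted by $a$. By Corollary \ref{lift}(i) there is a framed $l'\colon X\wedge T'\to T''$ such that $l(j\wedge1)$ and $l'(1\wedge j')$ have the same image $\omega$ under $a$. By \eqref{char} and naturality of $J$,
$$F(\omega)\,J\,(J\otimes1)=b\big(l(j\wedge1)\big),\qquad F(\omega)\,J\,(1\otimes J)=b\big(l'(1\wedge j')\big).$$
The right-hand sides agree by Corollary \ref{lift}(ii), since $X\wedge Y\wedge Z$ has width $\le3$. As $\omega$ is invertible, this proves associativity.
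\end{proof}

\subsection{Compatibility with the K\"unneth isomorphism}
Let $D_q=\Sigma^{-1}S/q$ be the dual of $S/q$. The functor $K_n$ is represented by $a(S^n\wedge D_2)$ on $\D(A)$ and by $b(S^n\wedge D_2)$ on $\D(R)$. Applying $F$ therefore gives a natural isomorphism
$$\psi\colon K_*M\to K_*FM .$$
It commutes with $\beta$ and with $u$, since both are induced by morphisms of $\G$ between the pure objects $S^n\wedge D_2$. It also commutes with suspension and preserves the unit class.

\begin{lem}\label{kunneth}
If $M$ and $M'$ are $\beta$-trivial, then for all $x\in K_*M$ and $y\in K_*M'$,
\begin{equation}\label{star}
J_*(\psi x\times\psi y)=\psi(x\times y).
\end{equation}
\end{lem}

\begin{proof}
Let $d\colon D_2\to D_4$ be dual to $r$. Since $\beta x=0$ and $\beta y=0$, the sequence \eqref{moore} shows that $x$ and $y$ factor through suspensions of $ad$. The suspensions only shift all degrees and weights in what follows, so we omit them. By naturality we may assume $M=M'=aD_4$ and $x=y=ad$.

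Choose a frame of $D_4$. By Lemmas \ref{key} and \ref{conn}(ii), there is a framed map $\delta\colon D_4\to D_4\wedge D_4$ such that $H\wedge\delta$ is dual to the multiplication of the $H$-algebra $H\Z/4$. We claim that the dual $m$ of $\delta$ has two-sided unit $\iota$. The dual $\varepsilon\colon D_4\to S$ of $\iota$ is framed, because its image in $[D_4,H]$ has a framed lift and $[D_4,S]\cong[D_4,H]$. Hence $(\varepsilon\wedge1)\delta$, $(1\wedge\varepsilon)\delta$ and the identity are framed maps which agree in $[D_4,H\wedge D_4]$. By Lemma \ref{key} they agree in $[D_4,P\wedge D_4]$, and this group equals $[D_4,D_4]$ for dimension reasons. This proves the claim.

Now apply Lemma \ref{four} to $m$, for both $A$ and $R$, and dualize. We get
$$x\times y=(A\wedge\delta)\circ ad,\qquad \psi x\times\psi y=(R\wedge\delta)\circ bd .$$
It remains to show that $\phi_{D_4\wedge D_4}\circ(R\wedge\delta)=F(A\wedge\delta)$. Let $X$ be the framed spectrum $D_4$ placed in weight $-2$. It has width $\le2$, and both the identity $X\to D_4$ and $\delta\colon X\to D_4\wedge D_4$ are framed morphisms of $\G$. Naturality of $\phi$ for these two morphisms gives the equation.
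\end{proof}

\subsection{Proof of the main result}
For $c\in A_2/2$, define a natural transformation on $\D(A)$ by
$$\tau^c=\tau\circ(1+c\,\theta_M\otimes\theta_{M'})\colon M\otimes M'\to M'\otimes M.$$
Here $\theta_M\otimes\theta_{M'}$ takes values in $\Sigma^2(M\otimes M')$ and is followed by multiplication by a lift of $c$ to $A_2$. Neither the lift nor sign conventions matter, since $2\theta=0$.

\begin{theo}\label{general}
Let $R$ be an $E_\infty$-ring with $\pi_*R=A=\Lambda[u^{\pm1}]$, where $\Lambda\subseteq\mathbb Q$ and $|u|$ is positive and even. Then $F\colon\D(A)\to\D(R)$ is a monoidal triangulated equivalence, and it carries $\tau^{c(R)}$ to the symmetry of $\D(R)$.
\end{theo}

\begin{proof}
We define $J$ on pairs $M,M'$ in which each object is $\beta$-trivial or elementary. If both are $\beta$-trivial, we use Proposition \ref{trivial}. Otherwise $FM\otimes FM'$ and $F(M\otimes M')$ are elementary. Formula \eqref{star} then defines an isomorphism of differential modules $K_*(FM\otimes FM')\to K_*F(M\otimes M')$. By Lemma \ref{elem}(i) it is induced by a unique isomorphism $J$. By Lemma \ref{kunneth}, formula \eqref{star} now holds in all cases.

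Consider the naturality square for a pair of morphisms $M_1\to M_2$ and $M_1'\to M_2'$. If all four objects are $\beta$-trivial, it commutes by Proposition \ref{trivial}. Otherwise its source $FM_1\otimes FM_1'$ or its target $F(M_2\otimes M_2')$ is elementary. The square commutes on $K_*$ by \eqref{star}, so it commutes by Lemma \ref{elem}. Hence $J$ extends to a natural isomorphism on all pairs of objects.

The coherence conditions are checked in the same way. For $\beta$-trivial objects they are Proposition \ref{trivial}, since $\tau^c=\tau$ on such objects. If one variable is elementary, we may apply $K_*$. Associativity and the unit conditions then follow from \eqref{star} and the corresponding properties of $\times$. The map $J$ for the pair $(\Sigma A,M)$ is the suspension isomorphism, because $\psi$ commutes with suspension. For the symmetry, put $c=c(R)$. Using \eqref{twist} for $R$ and for $A$, we find
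\begin{align*}
(J\tau)_*(\psi x\times\psi y)&=\psi(y\times x+c\,\beta y\times\beta x)\\
&=\psi\big(\tau^c_*(x\times y)\big)=\big(F(\tau^c)J\big)_*(\psi x\times\psi y).
\end{align*}
Thus $J\tau=F(\tau^c)J$. In particular $\tau^c$ is a symmetry.

Compatibility of $J$ with suspension in the first variable follows from associativity. For the second variable we use in addition that $\tau^c=\tau$ when one factor is $\Sigma A$. Proposition \ref{exact} completes the proof.
\end{proof}

\subsection{Examples}

\begin{exmp}
The spectrum $KU/2$ has no commutative product. This is classical \cite{AT}, and it is also the case $p=2$, $k=1$ of Lemma \ref{noalg} below. Hence $c(KU)=u$, and Theorem \ref{general} gives Theorem \ref{one}. The same formula holds for $KU_{(2)}$.
\end{exmp}

\begin{exmp}
The element $c(R)$ vanishes exactly when the cone of $2$ on the unit has a commutative product. So the $E_\infty$-rings with homotopy ring $\Z[u^{\pm1}]$, $|u|=2$, give exactly two tensor triangulated categories up to equivalence, namely $\D(KU)$ and $\D(\pi_*KU)$.
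\end{exmp}

\begin{exmp}
If $1/2\in\Lambda$ or $|u|>2$, then $c(R)=0$, and $F$ is a tensor triangulated equivalence for the usual symmetry. This applies to $KU[1/2]$, $KO[1/2]$ and their localizations.
\end{exmp}

\section{Higher homotopy categories of $KU$-modules}

In this section we prove Theorem \ref{two}. From now on $|u|=2$ and $k\ge1$. A \emph{$k$-category} is an $\infty$-category whose mapping spaces are $(k-1)$-truncated.

\subsection{Restricting the arity}
Let $\Fin^{\le m}\subset\Fin$ be the full subcategory of pointed finite sets with at most $m$ elements besides the base point. For an $\infty$-operad $\cO\to\Fin$, an \emph{$\cO$-monoid} is a functor on $\cO$ satisfying the Segal condition. An \emph{$m$-restricted} $\cO$-monoid is such a functor on the part of $\cO$ over $\Fin^{\le m}$. The \emph{partition complex} of an operation of arity $s$ is the classifying space of the category of its active factorizations lying over partitions of $\{1,\dots,s\}$ into more than one and fewer than $s$ blocks.

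We use the main theorem of \cite{Ba22} in the following form. \emph{Suppose that the partition complexes of all operations of $\cO$ of arity greater than $k+2$ are $(k-1)$-connected. Then restriction is an equivalence from $\cO$-monoids to $(k+2)$-restricted $\cO$-monoids in $(k-1)$-truncated spaces.} The hypothesis holds for $\cO=\Fin$, whose partition complex in arity $s$ is a wedge of $(s-3)$-spheres.

\begin{lem}\label{arity}
Regard symmetric monoidal $k$-categories as functors on $\Fin$. Then restriction to $\Fin^{\le k+2}$ is fully faithful.
\end{lem}

\begin{proof}
The complete Segal nerve embeds $k$-categories fully faithfully into simplicial objects in $k$-truncated spaces, and it preserves products. It thus suffices to prove the statement for commutative monoids $X$ and $Y$ in $k$-truncated spaces.

Let $\cO\to\Fin$ be the left fibration classified by $X\times Y$. It is an $\infty$-operad with the same partition complexes as $\Fin$, because a left fibration induces equivalences on undercategories. An $\cO$-monoid in $(k-1)$-truncated spaces is the same as a map of commutative monoids $Z\to X\times Y$ with $(k-1)$-truncated fibres.

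Taking graphs identifies $\Map(X,Y)$ with the full subcategory of those $Z\to X\times Y$ for which $Z\to X$ is an equivalence. Indeed, the fibres of a graph are path spaces of $Y$, so they are $(k-1)$-truncated. The same description holds for restricted monoids, and the condition on $Z\to X$ can be checked on underlying spaces. The claim now follows from the theorem quoted above.
\end{proof}

\subsection{Constructing the equivalence}

\begin{prop}\label{positive}
If $(k+1)!$ is invertible in $\Lambda$, then $\Ho_k\Mod(A)$ and $\Ho_k\Mod(R)$ are equivalent as symmetric monoidal $k$-categories.
\end{prop}

\begin{proof}
Let $\nu M$ denote the Whitehead tower $n\mapsto\tau_{\ge n}M$. We first show that a truncation of the filtered $E_\infty$-ring $\nu R$ does not depend on $R$.

Every prime $p$ which is not invertible in $\Lambda$ satisfies $2p-3>2k$. In positive degrees, the first $p$-torsion in the stable stems and in the homology of symmetric groups occurs in degree $2p-3$ (for the latter see \cite[Chapter I]{CLM}). Hence $\pi_iS=0$ and $H_i(\Sigma_s;\Lambda)=0$ for $0<i\le2k$ and all $s$.

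Let $G$ be obtained from the free filtered $E_\infty$-ring on $S^2(2)$ by inverting the generator $t$. Then
$$G^n=\bigvee_{2j\ge n}G_j,\qquad G_j=\colim_l\,\Sigma^{-2l}\big((S^2)^{\wedge(j+l)}\big)_{h\Sigma_{j+l}} .$$
By the Thom isomorphism, the cofibre of $t^j\colon S^{2j}\to G_j$ is $(2j+2k+1)$-connective. So the only homotopy of $G_j$ in degrees $\le2j+2k$ is $\Lambda t^j$. Put $\bar n=2\lceil n/2\rceil$. The $E_\infty$-map $G\to\nu R$ sending $t$ to $u$ is then, in filtration $n$, an isomorphism on $\pi_i$ for $i\le\bar n+2k$.

The filtered spectra $U$ with $U^n$ being $\bar n$-connective for all $n$ form the connective part of a $t$-structure. Its truncations are formed levelwise, and it is compatible with Day convolution because $\bar m+\bar n\ge\overline{m+n}$. Let $W$ be the $2k$-truncation of $G$ for this $t$-structure. It is a filtered $E_\infty$-ring independent of $R$, and it is also the $2k$-truncation of $\nu R$. Since $R$ is even, the fibre $I$ of the $E_\infty$-map $\nu R\to W$ is given by $I^n=\tau_{\ge n+2k+2}R$.

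Consider the lax symmetric monoidal functor
$$\bar\nu\colon\Mod(R)\to\Mod(W),\qquad\bar\nu M=W\otimes_{\nu R}\nu M .$$
Call a module over $\nu R$ or $W$ \emph{free} if it is induced from a wedge of objects $S^n(n)$. The functor $\nu$ sends a free resolution of $M$ to a cofibre sequence, since the resolution is short exact on homotopy. So $\nu M$ is the cofibre of a map of free modules. Homotopy classes of maps between free $W$-modules are matrices over $\bigoplus_n\pi_nW^n=A$. The essential image of $\bar\nu$ therefore consists of the cofibres of injective matrices, and it does not depend on $R$. Let $\cO$ be the full suboperad of $\Mod(W)$ on these objects.

Let $M_1,\dots,M_s,M$ be $R$-modules with $s\le k+2$, and let $U$ be the tensor product of the $\nu M_i$ over $\nu R$. Each $U^n$ is $n$-connective, so $\Map_{\nu R}(U,\nu M)\simeq\Map_R(\colim U,M)$. Hence the map induced by $\bar\nu$ on spaces of operations is
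$$\Map_R(M_1\otimes\dots\otimes M_s,M)\simeq\Map_{\nu R}(U,\nu M)\to\Map_{\nu R}(U,\bar\nu M).$$
The module $U$ has a finite filtration whose quotients are $i$-fold suspensions of free modules, with $0\le i\le s$. The fibre $I\otimes_{\nu R}\nu M$ of $\nu M\to\bar\nu M$ is $(n+2k+2)$-connective in filtration $n$. So the spectrum of maps from $U$ to this fibre is $(2k+2-s)$-connective, and hence $k$-connective. The displayed map is therefore an equivalence on $(k-1)$-truncations.

It follows that $\Ho_k\Mod(R)^\otimes\to\Ho_k\cO$ is an equivalence over $\Fin^{\le k+2}$. The same holds for $A$, with the same $\cO$. The cocartesian fibrations $\Ho_k\Mod(A)^\otimes$ and $\Ho_k\Mod(R)^\otimes$ are thus equivalent over $\Fin^{\le k+2}$, and Lemma \ref{arity} finishes the proof.
\end{proof}

For pure $X$ we have $\bar\nu aX\simeq W\wedge X\simeq\bar\nu bX$, naturally for morphisms of $\G$. So this equivalence induces the triangulated functor $F$ on homotopy categories.

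\subsection{Sharpness}

\begin{lem}\label{noalg}
Let $p\le k+1$ be a prime. Every $E_2$-algebra $C$ in $\Ho_k\Mod(KU_\Lambda)$ whose unit is annihilated by $p$ is zero.
\end{lem}

\begin{proof}
Suppose $C\ne0$. Then $p$ is not invertible in $\Lambda$. Extend the unit to a map $S/p\to C$. Let $\Conf_p$ be the space of ordered configurations of $p$ points in the plane. The $p$-fold multiplication of $C$ gives a $\Sigma_p$-equivariant map
$$\Conf_p\to\tau_{\le k-1}\Map\big((S/p)^{\wedge p},C\big).$$
The space $\Conf_p$ is equivalent to a free $\Sigma_p$-complex of dimension $p-1\le k$, and the fibres of the truncation map are $(k-1)$-connected. So the map lifts equivariantly to the untruncated mapping space. We obtain a map
$$Y=(\Conf_p)_+\wedge_{\Sigma_p}(S/p)^{\wedge p}\to C$$
which is the unit on the bottom cell.

Since $\pi_*C$ is a nonzero algebra over the graded field $A/p$, there is a module map $C\to KU/p$ preserving the unit. Project further to the summand $K(1)$ containing the unit. As $Y$ is connective, the composite lifts to connective Morava $K$-theory $k(1)$. The generator of $H^0(k(1);\F_p)$ is annihilated by the Milnor primitive $Q_1$. Hence so is the generator $e$ of $H^0(Y;\F_p)\cong\F_p$.

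The same construction for the $E_\infty$-ring $H\F_p$ gives a map $Y\to H\F_p$ representing $e$. The generator of $H_1(S/p;\F_p)$ maps to $\tau_0$ in the dual Steenrod algebra if $p$ is odd, and to $\xi_1$ if $p=2$. The top $E_2$-operation on this generator (see \cite[Chapter III]{CLM} and \cite[III.3]{BMMS}) is a class in $H_{2p-1}(Y;\F_p)$. Its image under $e$ is the Dyer--Lashof operation $Q^1\tau_0$, respectively $Q^2\xi_1$. By Steinberger's computation \cite[III.2.2]{BMMS}, this is, up to sign, the conjugate of $\tau_1$, respectively of $\xi_2$. It pairs nontrivially with $Q_1$. Hence $Q_1e\ne0$, a contradiction.
\end{proof}

\begin{lem}\label{notwo}
If $1/2\notin\Lambda$, there is no monoidal equivalence $\Ho_2\Mod(A)\simeq\Ho_2\Mod(KU_\Lambda)$.
\end{lem}

\begin{proof}
For an object $C$ of either $2$-category, let $2_C$ be the composite of the diagonal and the fold map. The functors $-\otimes C$ and $C\otimes-$ preserve biproducts, so $2_{\mathbf 1}\otimes C$ and $C\otimes2_{\mathbf 1}$ are canonically homotopic to $2_C$. Suppose we are given a map $\iota\colon\mathbf 1\to C$, a product $\mu$ on $C$ with left and right unit homotopies, and a nullhomotopy of $\iota\circ2_{\mathbf 1}$. Multiplying by this nullhomotopy from the left and from the right gives two nullhomotopies of $2_C$. Monoidal equivalences preserve this construction.

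For the commutative algebra $A/2$ the two nullhomotopies agree. A monoidal equivalence would give such data on a $KU_\Lambda$-module $C$ with $\pi_0C=\Z/2$, generated by $\iota$, and $\pi_1C=0$. The nullhomotopy of $\iota\circ2_{\mathbf 1}$ identifies $C$ with $KU/2$, and hence $C\otimes C$ with the cone of $2_C$. The maps from this cone to $C$ defined by the two nullhomotopies are $\mu$ and $\mu\tau$. So $\mu=\mu\tau$, which contradicts $c(KU_\Lambda)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Proposition \ref{positive} shows that (iii) implies (i), and (i) clearly implies (ii). If (iii) fails, some prime $p\le k+1$ is not invertible in $\Lambda$. Then $A/p$ is a nonzero commutative algebra in $\Ho_k\Mod(A)$ whose unit is annihilated by $p$, so (ii) fails by Lemma \ref{noalg}.

For the last assertion, Theorem \ref{general} gives a monoidal equivalence when $k=1$. A monoidal equivalence for some $k\ge2$ would induce one for $k=2$, which Lemma \ref{notwo} excludes.
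\end{proof}

\end{document}
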